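\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{defn*}{Definition}
\newtheorem*{example*}{Example}
\newtheorem*{remark*}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\lam}{\lambda}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
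\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Newforms for all irreducible representations of $GL(n,\R)$ and $GL(n,\C)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Local newforms for $GL(n)$ are known for all irreducible representations over $p$-adic fields (Atobe--Kondo--Yasuda) and for generic representations over archimedean fields (Humphries). We settle the remaining case. We define levels, indexed by partitions, and determine all the levels that occur in an arbitrary irreducible Casselman--Wallach representation of $GL(n,\R)$ or $GL(n,\C)$. There is a least level, and the vectors of that level form a line. The least level is given by the conductors of the successive highest derivatives, and it can be computed from the Langlands parameter by the Zelevinsky involution.

We apply this to show that the newform is a test vector for the Godement--Jacquet integral and that it generates the oldforms.
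\end{abstract}
\maketitle

\section{Introduction}

Over a $p$-adic field, the newform of a generic representation of $GL(n)$ was constructed in \cite{Cas} for $n=2$ and in \cite{JPSS} for all $n$. The theory has been extended in two directions. Atobe, Kondo and Yasuda \cite{AKY} removed the assumption of genericity, and Humphries \cite{Hum} treated generic representations over archimedean fields. Here we treat all irreducible representations over archimedean fields. These include the archimedean components of the residual spectrum.

Let $F$ be $\R$ or $\C$, let $G_n=GL(n,F)$, and let $K_n$ be $O(n)$ or $U(n)$ accordingly. The newform of \cite{Hum} is fixed by $K_{n-1}$. A non-generic representation need not have such a vector, so a wider notion of level is needed. In the $p$-adic case, $v$ is fixed by one of the congruence subgroups of \cite{AKY} exactly when $\pi(k^{-1})v$ depends only on the rows of the integral matrix $k$, each taken modulo its own power of the maximal ideal. We replace these powers by degrees of polynomials.

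\begin{defn*}
Let $\lam=(\lam_1\geq\dots\geq\lam_n\geq 0)$ be a partition. A vector $v\in\pi$ has \emph{level} $\lam$ if the map $k\mapsto\pi(k^{-1})v$ on $K_n$ is given by a $\pi$-valued polynomial in the entries of $k$ and their conjugates, of degree at most $\lam_i$ in row $n+1-i$ for every $i$. We denote the space of such vectors by $\pi^\lam$, and we write $|\lam|_{>j}=\sum_{i>j}\lam_i$.
\end{defn*}

An irreducible representation $\pi$ is the Langlands quotient of a product $\delta_1\times\dots\times\delta_r$ of essentially square-integrable representations. Each $\delta_p$ has a weight $\kappa(\delta_p)\geq0$, and the \emph{conductor exponent} of $\pi$ is $c(\pi)=\sum_p\kappa(\delta_p)$. The $\delta_p$ also determine a multisegment $\fm^\sigma(\pi)$ for each $\R$-algebra embedding $\sigma:F\to\C$; see \S\ref{ss:Lang}. For a non-zero representation $\rho$ of finite length, we let $c(\rho)$ be the least conductor exponent of an irreducible subquotient.

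Let $\pi^{(0)}=\pi$, and let $\pi^{(j)}$ be the highest derivative of $\pi^{(j-1)}$ in the sense of \cite{AGS}; see \S\ref{ss:Der}. Define $\lam(\pi)$ by
\[
\lam(\pi)_j=c(\pi^{(j-1)})-c(\pi^{(j)}),\qquad 1\leq j\leq n .
\]

\begin{introthm}\label{thm:main}
Let $\pi$ be an irreducible Casselman--Wallach representation of $G_n$.
\begin{enumerate}
\item\label{A:part} The sequence $\lam(\pi)$ is a partition of $c(\pi)$.
\item\label{A:levels} $\pi^\lam\neq0$ if and only if $|\lam|_{>j}\geq c(\pi^{(j)})$ for all $0\leq j\leq n$.
\item\label{A:one} $\dim\pi^{\lam(\pi)}=1$.
\item\label{A:type} The line $\pi^{\lam(\pi)}$ generates an irreducible representation of $K_n$. This $K_n$-type has degree $c(\pi)$ and occurs in $\pi$ with multiplicity one.
\item\label{A:MW} The heights of the columns of $\lam(\pi)$ are the lengths of the segments of the Zelevinsky duals of the multisegments $\fm^\sigma(\pi)$.
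\end{enumerate}
\end{introthm}

We call a non-zero vector $v^\circ\in\pi^{\lam(\pi)}$ the \emph{newform} of $\pi$.

\begin{example*}$ $
\begin{enumerate}
\item If $\pi$ is generic, then $\pi^{(1)}$ is a representation of $G_0$. Thus $\lam(\pi)=(c(\pi),0,\dots,0)$, and $v^\circ$ is the newform of \cite{Hum}.
\item The Speh representation built from $m$ copies of a discrete series of weight $\kappa$ has $\lam(\pi)=(\kappa^m)$.
\item For the representation $(\mathrm{sgn}\circ\det_2)\times\mathrm{sgn}$ of $GL(3,\R)$ we have $\lam(\pi)=(2,1)$. Its lowest $K$-type has diagram $(1,1,1)$ and does not contain the newform.
\end{enumerate}
\end{example*}

\begin{remark*}$ $
\begin{enumerate}[(i)]
\item By \eqref{A:levels}, $\pi^\lam=0$ if $|\lam|<c(\pi)$, or if $\lam$ precedes $\lam(\pi)$ in the lexicographic order that starts from the smallest part. Together with \eqref{A:one}, this is the archimedean counterpart of \cite[Theorem 1.1]{AKY}.
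\item The representation $\pi^{(1)}$ may be reducible, and all of it is needed. For $\pi=\Sym^2(\C^2)\otimes(\mathrm{sgn}\circ\det)$ on $GL(2,\R)$, it is the sum of the characters $\mathrm{sgn}(a)a^i$ with $i=0,1,2$. Only the middle one has conductor exponent $0$.
\end{enumerate}
\end{remark*}

\subsection{Related results}
The closest results are \cite{AKY} and \cite{Hum}. The latter extends work of Popa \cite{Pop} for $n=2$. It applies to representations induced from essentially square-integrable ones, where multiplicities of $K$-types are given by Frobenius reciprocity. For a Langlands quotient one has to decide which of these $K$-types survive. The analytic newvectors of \cite{JN} are a different, approximate notion, and concern generic representations.

We use the action of the graded affine Hecke algebra on tensor products found by Arakawa and Suzuki \cite{AS}. Ciubotaru and Trapa \cite{CT} took $K$-invariants of this action for $GL(n,\R)$. They computed the resulting functor on standard modules, and proved an irreducibility theorem when the number of tensor factors is $n$. Chan and Wong \cite{CW} proved compatibility with induction and irreducibility for $GL(n,\C)$, using powers of one standard representation. We need any number of factors for $F=\R$, and both standard representations at once for $F=\C$. We also need information on $K$-types of higher degree. We therefore give direct proofs.

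\subsection{Structure of our proof}
We first show, by classical invariant theory, that the $K$-types of least degree in $\pi$ are described by a simple module over a graded affine Hecke algebra, and that every other $K$-type arises from one of them by adding boxes to its Young diagram. A simple module has a largest symmetric group type, which has multiplicity one. This gives the $K$-type of the newform.

We then show that, on minimal diagrams, the highest derivative deletes the first row. This identifies the level. The key lemma says that generalized eigenfunctionals of the mirabolic nilradical are generated from true eigenfunctionals by operators that preserve $K$-types.

\subsection{Applications}
Together with \cite{AKY}, Theorem \ref{thm:main} gives a distinguished line in every irreducible automorphic representation of $GL(n)$ over a number field. Locally, we compute $\lam(\pi)$ for the whole unitary dual. We also extend the Godement--Jacquet test vector theorem of \cite{Hum} to all irreducible representations, and its count of oldforms to all unitarizable ones. Finally, we determine when a $G_{n-1}$-equivariant map to an irreducible representation is non-zero on the newform.

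\subsection{Structure of the paper}
Section \ref{sec:Prel} collects the known results that we use. In \S\ref{sec:Main} we state three technical results and deduce Theorem \ref{thm:main} from them. Section \ref{sec:App} contains the applications. The technical results are proved in \S\ref{sec:Hecke} and \S\ref{sec:Der}.

\section{Preliminaries}\label{sec:Prel}

\subsection{Notation and conventions}
\begin{itemize}
\item Representations of $G=G_n$ are Casselman--Wallach representations. We write $K=K_n$, and $\pi_K$ for the space of $K$-finite vectors. The sign $\times$ denotes normalized induction from a block upper triangular subgroup. We embed $G_{n-1}$ in the upper left corner of $G_n$. Complexified Lie algebras are denoted by Gothic letters.
\item The letter $\sigma$ runs over the $\R$-algebra embeddings $F\to\C$, and $\iota$ is the inclusion. We let $V_\sigma$ be $\C^n$, with basis $e_1,\dots,e_n$, on which $g$ acts by $\sigma(g)$.
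\item We have $\g=\bigoplus_\sigma\gl(V_\sigma)$, with matrix units $E^\sigma_{ab}$. The subalgebra $\fk$ is spanned by the $E^\sigma_{ab}-E^{\bar\sigma}_{ba}$. The standard bilinear pairing between $V_\sigma$ and $V_{\bar\sigma}$ is $K$-invariant.
\item For a multi-degree $m=(m_\sigma)$ we put $|m|=\sum m_\sigma$, $V^m=\bigotimes V_\sigma^{\otimes m_\sigma}$ and $S_m=\prod S_{m_\sigma}$. A tensor position occupied by $V_\sigma$ has \emph{type} $\sigma$. We let $\omega$ be the multi-degree of $V_\iota\otimes V_{\bar\iota}$, so that contractions map $V^m$ to $V^{m-\omega}$.
\end{itemize}

\subsection{$K$-types}\label{ss:K}
A \emph{diagram} $\mu=(\mu^\sigma)$ consists of a partition for each $\sigma$. Its \emph{size} is the multi-degree $m=(|\mu^\sigma|)$, and its \emph{degree} is $|m|$. We write $S^\mu$ for the corresponding irreducible representation of $S_m$. We put $\mu_i=\sum_\sigma\mu^\sigma_i$ and $|\mu|_{>j}=\sum_{i>j}\mu_i$. The diagram $\mu^{[j]}$ is obtained by deleting the first $j$ rows of each $\mu^\sigma$. Inclusion $\subset$ and dominance $\trianglelefteq$ are understood for each $\sigma$ separately.

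For $F=\R$, call $\mu$ \emph{$n$-admissible} if its first two columns have total height at most $n$. For $F=\C$, impose this condition on the first columns of the two partitions. The following facts are classical; see \cite{GW}.

\begin{enumerate}[(K1)]
\item The common kernel of the contractions on $V^m$ is $\bigoplus_\mu\tau_\mu^*\otimes S^\mu$, summed over the $n$-admissible $\mu$ of size $m$. Here $\mu\mapsto\tau_\mu$ is a bijection from all $n$-admissible diagrams to $\widehat{K_n}$. The $K$-types of the complement of this kernel occur in $V^{m-\omega}$.
\item The restriction of $\tau_\mu$ to $K_{n-1}$ contains $\tau_\nu$ if and only if $\nu$ is $(n-1)$-admissible and $\mu^{[1]}\subset\nu\subset\mu$. The diagram $\mu^{[1]}$ is always $(n-1)$-admissible.
\end{enumerate}
We identify $K$-types with their diagrams. By (K2), the least degree of a $K_{n-j}$-type in $\tau_\mu$ is $|\mu|_{>j}$.

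\subsection{Graded affine Hecke algebras}\label{ss:H}
The algebra $H_l$ is generated by $S_l$ and commuting elements $y_1,\dots,y_l$. The simple reflections satisfy $y_{i+1}=s_iy_is_i+s_i$, and $s_iy_j=y_js_i$ for $j\neq i,i+1$. For a multi-degree $m$ put $H_m=\bigotimes H_{m_\sigma}$.

A segment $[a,a+l-1]$ defines the character of $H_l$ that is trivial on $S_l$ and sends $y_i$ to $a+i-1$. For a multisegment $\fm$, let $M(\fm)$ be the module induced from the characters of its segments, and let $\kappa(\fm)$ be the partition formed by their lengths. The composition factors of $M(\fm)$ do not depend on the order of the segments. By Young's rule, $M(\fm)$ contains $S^{\kappa(\fm)}$ once, and contains only types $S^\nu$ with $\nu\trianglerighteq\kappa(\fm)$. Let $L(\fm)$ be the simple subquotient containing $S^{\kappa(\fm)}$.

\begin{thm}[\cite{Zel,Rog}; see {\cite[\S2.3]{Suz}}]
The modules $L(\fm)$ are pairwise non-isomorphic and exhaust the finite-dimensional simple $H_l$-modules.
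\end{thm}

The twist of $L(\fm)$ by the automorphism $s_i\mapsto-s_{l-i}$, $y_i\mapsto y_{l+1-i}$ is $L(\fm^\sharp)$, where $\fm^\sharp$ is the \emph{Zelevinsky dual} of $\fm$. It is computed by the algorithm of \cite{MW}. The twist transposes $S_l$-types, and transposition reverses dominance. This gives the following.

\begin{cor}\label{cor:top}
Let $\mu$ be the transpose of $\kappa(\fm^\sharp)$. Then $L(\fm)$ contains $S^\mu$ exactly once, and every $S^\nu$ in $L(\fm)$ satisfies $\nu\trianglelefteq\mu$.
\end{cor}

\subsection{Langlands data}\label{ss:Lang}
The table lists the essentially square-integrable representations $\delta$. Here $t\in\C$, and $\kappa=\kappa(\delta)$ is the weight. The discrete series $D_\kappa$ is trivial on positive scalars and has lowest $O(2)$-type $(\kappa)$. We attach to $\delta$ a segment $\Delta(\delta)$ of length $\kappa$.
\[
\begin{array}{c|l|c|l}
F&\delta&\text{first entry of }\Delta(\delta)&L(s,\delta)\\ \hline
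\R&\mathrm{sgn}^\kappa|\cdot|^t,\ \kappa\in\{0,1\}&t&\zeta_\R(s+t+\kappa)\\
\R&D_\kappa\otimes|\det|^t,\ \kappa\geq2&t-\frac{\kappa-1}2&\zeta_\R(s+t+\frac{\kappa-1}2)\zeta_\R(s+t+\frac{\kappa+1}2)\\
\C&(z/|z|)^{\pm\kappa}(z\bar z)^t,\ \kappa\geq0&t-\frac\kappa2&\zeta_\C(s+t+\frac\kappa2)
\end{array}
\]
For $F=\C$, the segment has type $\bar\iota$ for the sign $+$ and type $\iota$ for the sign $-$. For $F=\R$ there is only one type.

Let $\pi$ be the Langlands quotient of $\delta_1\times\dots\times\delta_r$, so that $L(s,\pi)=\prod L(s,\delta_p)$. We let $\fm^\sigma(\pi)$ consist of the non-empty $\Delta(\delta_p)$ of type $\sigma$. The lowest $K$-type of the product has diagram $(\kappa(\fm^\sigma(\pi)))_\sigma$, and it occurs in $\pi$; see \cite{Vog86}.

\subsection{Highest derivatives}\label{ss:Der}
Let $P_n=G_{n-1}\ltimes U_n$ be the stabilizer of the row vector $(0,\dots,0,1)$, with $U_n\cong F^{n-1}$. Let $\psi$ be the character of $U_n$ obtained by applying a fixed non-trivial unitary character of $F$ to the entry $(n-1,n)$. We use the same letter for its differential. For a smooth representation $\rho$ of $P_n$, $n\geq2$, define a representation of $P_{n-1}$ by
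\[
\Phi(\rho)=|\det|^{-1/2}\otimes\rho/\operatorname{span}\{Xv-\psi(X)v:\ X\in\fu_n,\ v\in\rho\}.
\]
Let $\pi\neq0$ be a representation of $G_n$, $n\geq1$. Its \emph{depth} $d$ is the largest order of nilpotence of an element of its annihilator variety. Its \emph{highest derivative} is $\pi^{(1)}=\Phi^{d-1}(\pi)|_{G_{n-d}}$. For $n=0$ we put $\pi^{(1)}=\pi$ and $c(\pi)=0$.

\begin{thm}\label{thm:known}$ $
\begin{enumerate}
\item The quotient topology on each $\Phi^i(\pi)$ is Hausdorff \cite[Theorem A]{AGS2}.
\item $\pi^{(1)}$ is a Casselman--Wallach representation of $G_{n-d}$ \cite{AGS}.
\item $\pi^{(1)}\neq0$ \cite{GS2}.
\end{enumerate}
\end{thm}

\section{Main results}\label{sec:Main}

\begin{defn}
For a representation $\pi$ of $G$ put $\Gamma_m(\pi)=(\pi\otimes V^m)^K$. Let
\[
\Omega^\sigma=\sum_{a,b}E^\sigma_{ab}\otimes E^\sigma_{ba}\in U(\g)\otimes\End(V_\sigma).
\]
For a position $i$ of type $\sigma$, let $x_i$ be $\Omega^\sigma$ acting on $\pi$ and on position $i$. Put
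\[
y_i=x_i+\sum_{j<i}s_{ji}+\frac{n-1}2,
\]
where $j$ runs over positions of type $\sigma$ and $s_{ji}$ is the transposition.
\end{defn}

By \cite{AS}, the $y_i$ and $S_m$ define an action of $H_m$ on $\pi\otimes V^m$ that commutes with $G$. Hence $\Gamma_m$ is an exact functor to finite-dimensional $H_m$-modules. Write $\Omega=\Omega^\iota$ and regard it as a matrix over $U(\g)$. For $b\geq0$ define
\[
C_b:\Gamma_m(\pi)\to\Gamma_{m+\omega}(\pi),\qquad C_b\phi=\sum_{p,q}(\Omega^b)_{pq}\,\phi\otimes e_p\otimes e_q .
\]
Here $(\Omega^b)_{pq}$ acts on $\pi$, and $e_p\otimes e_q\in V_\iota\otimes V_{\bar\iota}$. The map $C_b$ commutes with $S_m$.

The next two results are proved in \S\ref{sec:Hecke}.

\begin{thm}\label{thm:gen}
Let $\pi$ be irreducible. Choose a multi-degree $c$ with $\Gamma_c(\pi)\neq0$ and $|c|$ least possible.
\begin{enumerate}
\item $\Gamma_m(\pi)=0$ unless $m=c+k\omega$ with $k\geq0$. In particular $c$ is unique.
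\item $\Gamma(\pi):=\Gamma_c(\pi)$ is a simple $H_c$-module.
\item $\Gamma_{c+k\omega}(\pi)$ is spanned by the $S_{c+k\omega}$-translates of the spaces $C_{b_1}\cdots C_{b_k}\Gamma(\pi)$.
\end{enumerate}
\end{thm}

We call $c$ the \emph{lowest multi-degree} of $\pi$.

\begin{prop}\label{prop:ind}
Let $\pi_1,\dots,\pi_r$ be irreducible, with lowest multi-degrees $c_1,\dots,c_r$. Put $I=\pi_1\times\dots\times\pi_r$ and $c=\sum c_p$. Then $\Gamma_m(I)=0$ for $|m|<|c|$, and $\Gamma_c(I)$ is the $H_c$-module induced from $\Gamma(\pi_1)\otimes\dots\otimes\Gamma(\pi_r)$.
\end{prop}

\begin{cor}\label{cor:L}
For irreducible $\pi$ we have $|c|=c(\pi)$ and $\Gamma(\pi)\cong\bigotimes_\sigma L(\fm^\sigma(\pi))$.
\end{cor}
\begin{proof}
We first check that $\Gamma(\delta)$ is the character of the segment $\Delta(\delta)$. For $n=1$ this is immediate. Let $\delta=D_\kappa\otimes|\det|^t$. Its only $K$-type of degree at most $\kappa$ is $(\kappa)$, so $\Gamma(\delta)$ is a line with trivial action of $S_\kappa$.

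Take a basis $u_+,u_-$ of $\C^2$ with $SO(2)$-weights $\pm1$, and use matrix units in this basis. Then $\Gamma(\delta)$ is spanned by the sum of $v\otimes u_-^{\otimes\kappa}$ and its image under a reflection, where $v\in\delta$ has weight $\kappa$. We have $E_{-+}v=0$ and $E_{--}v=(t-\kappa/2)v$. So $x_1$ acts by $t-\kappa/2$, and $y_1$ acts by $t-(\kappa-1)/2$, as required.

Now let $\pi$ be the Langlands quotient of $I=\delta_1\times\dots\times\delta_r$, and let $c$ be as in Proposition \ref{prop:ind}. Then $\Gamma_m(\pi)=0$ for $|m|<|c|=c(\pi)$, and $\Gamma_c(\pi)$ is a quotient of $\bigotimes M(\fm^\sigma(\pi))$. It contains $\bigotimes S^{\kappa(\fm^\sigma(\pi))}$ by (K1), because $\pi$ contains the lowest $K$-type of $I$. It is simple by Theorem \ref{thm:gen}.
\end{proof}

Consequently, for every non-zero representation $\rho$, the number $c(\rho)$ is the least degree of a $K$-type of $\rho$. For irreducible $\pi$, let $\mu(\pi)$ be the diagram whose $\sigma$-component is the transpose of $\kappa(\fm^\sigma(\pi)^\sharp)$.

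\begin{cor}\label{cor:K}
Let $\pi$ be irreducible and $\mu=\mu(\pi)$. Then $\tau_\mu$ occurs in $\pi$ exactly once. Every $K$-type $\eta$ of $\pi$ satisfies $|\eta|_{>j}\geq|\mu|_{>j}$ for all $j$. Hence the least degree of a $K_{n-j}$-type of $\pi_K$ is $|\mu|_{>j}$.
\end{cor}
\begin{proof}
Let $\nu$ have size $c$. By (K1) and the minimality of $c$, the multiplicity of $S^\nu$ in $\Gamma(\pi)$ equals that of $\tau_\nu$ in $\pi$; it is zero if $\nu$ is not $n$-admissible. The first claim now follows from Corollaries \ref{cor:top} and \ref{cor:L}.

If $\eta$ has size $m$, then $S^\eta$ occurs in $\Gamma_m(\pi)$. By Theorem \ref{thm:gen}, this $S_m$-module is a sum of quotients of $\Ind_{S_c}^{S_m}\Gamma(\pi)$. By the branching rule for symmetric groups, $\eta\supset\nu$ for some $S^\nu$ in $\Gamma(\pi)$. Since $\nu\trianglelefteq\mu$, we get $|\eta|_{>j}\geq|\nu|_{>j}\geq|\mu|_{>j}$.
\end{proof}

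In \S\ref{sec:Der} we prove the following theorem.

\begin{thm}\label{thm:der}
Let $\pi$ be irreducible and let $j\geq0$.
\begin{enumerate}
\item\label{D:down} For every $K$-type $\eta$ of $\pi$ there is a $K$-type $\nu$ of $\pi^{(j)}$ with $\nu\subset\eta^{[j]}$.
\item\label{D:up} For every $K$-type $\nu$ of $\pi^{(j)}$ there is a $K$-type $\eta$ of $\pi$ with $\eta^{[j]}\subset\nu$.
\end{enumerate}
\end{thm}

It remains to express levels through the functors $\Gamma_m$. The standard basis $e_w$ of $V^m$ is indexed by words $w$ in the letters $1,\dots,n$. Write $\phi\in\Gamma_m(\pi)$ as $\sum_w\phi_w\otimes e_w$. The \emph{content} of $w$ is the sequence whose $i$-th entry counts the occurrences of the letter $n+1-i$.

\begin{lem}\label{lem:level}
For any locally finite $K$-module $\pi$, the space $\pi^\lam$ is spanned by the vectors $\phi_w$, where $m$ is arbitrary, $\phi\in\Gamma_m(\pi)$, and the content of $w$ is at most $\lam$ in every entry.
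\end{lem}
\begin{proof}
These vectors have level $\lam$, since $\pi(k^{-1})\phi_w=((1\otimes k)\phi)_w$. Conversely, let $v\in\pi^\lam$. The coordinates of the functionals $k^{-1}e_w^*$, for $m$ and $w$ as in the statement, include all monomials of the permitted degrees. Hence $\pi(k^{-1})v=\sum_{m,w}B_w(k^{-1}e_w^*)$ for some linear maps $B_w:(V^m)^*\to\pi$. The averages $f_w=\int_K\pi(k)B_wk^{-1}\,dk$ are elements of $\Gamma_m(\pi)$, and $v=\sum f_w(e_w^*)$.
\end{proof}

\begin{lem}\label{lem:letters}
Let $\pi$ be irreducible, $\phi\in\Gamma_m(\pi)$ and $\phi_w\neq0$. Then at least $|\mu(\pi)|_{>j}$ letters of $w$ are $\leq n-j$.
\end{lem}
\begin{proof}
Keep the letters $>n-j$ fixed, and let the other $l$ letters vary in $\{1,\dots,n-j\}$. The resulting coordinates form a non-zero $K_{n-j}$-invariant tensor with $l$ positions. So $\pi_K$ has a $K_{n-j}$-type of degree at most $l$. Now use Corollary \ref{cor:K}.
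\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mu=\mu(\pi)$. By Theorem \ref{thm:der} and Corollary \ref{cor:K},
\[
c(\pi^{(j)})=\min_\eta|\eta|_{>j}=|\mu|_{>j},
\]
where $\eta$ runs over the $K$-types of $\pi$. Thus $\lam(\pi)_i=\mu_i$. This proves \eqref{A:part} and \eqref{A:MW}. The inequalities in \eqref{A:levels} are necessary by Lemmas \ref{lem:level} and \ref{lem:letters}.

Suppose that $\lam$ satisfies these inequalities. We construct a non-zero vector of level $\lam$ in $\tau_\mu$. Let $h_1\geq h_2\geq\dots$ be the heights of all the columns of the partitions $\mu^\sigma$. For every $l$,
\[
h_1+\dots+h_l=\min_j\,(jl+|\mu|_{>j})\leq\min_j\,(jl+|\lam|_{>j})=\sum_i\min(\lam_i,l).
\]
By the Gale--Ryser theorem, there are sets $A_p\subset\{1,\dots,n\}$ with $|A_p|=h_p$ such that the letter $n+1-i$ lies in at most $\lam_i$ of them. Let $w$ be the word that lists these sets, each in positions of the type of its column.

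The $\tau_\mu^*$-isotypic part of $V^c$ contains a non-zero tensor $\xi=\bigotimes_p\xi_p$ with $\xi_p\in\Lambda^{h_p}V_\sigma$. For $F=\R$, take $\xi_p=u_1\wedge\dots\wedge u_{h_p}$, where $\langle u_a,u_b\rangle=\delta_{a+b,n+1}$. For $F=\C$, take the wedge of the first $h_p$ basis vectors for type $\iota$, and of the last $h_p$ for type $\bar\iota$. In both cases $\xi$ is $S^\mu$-isotypic by Schur--Weyl duality, and its contractions vanish because $\mu$ is $n$-admissible.

Exterior powers are irreducible under $K$, so the $A_p$-coordinate of $k\xi_p$ is a non-zero analytic function of $k$. It is non-zero on the identity component $K^0$, since a diagonal reflection changes coordinates only by signs. The product of these functions is therefore non-zero on $K^0$. Thus $e_w^*$ does not vanish on some copy of $\tau_\mu^*$ in $V^c$. The invariant $\phi\in\tau_\mu\otimes\tau_\mu^*$ then has $\phi_w\neq0$. This proves \eqref{A:levels}, and shows that $\pi^{\lam(\pi)}\cap\tau_\mu\neq0$.

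By Lemma \ref{lem:level} and Theorem \ref{thm:gen}, $\pi^{\lam(\pi)}$ is spanned by the $\phi_w$ with $\phi\in\Gamma(\pi)$ and $w$ of content exactly $\lam(\pi)$. Let $\alpha^\sigma$ be the content of $w$ in the positions of type $\sigma$. The map $\phi\mapsto\phi_w$ factors through the coinvariants of $\Gamma(\pi)$ under the stabilizer of $w$ in $S_c$. By Young's rule and Corollary \ref{cor:top}, these coinvariants vanish unless
\[
\alpha_1^\sigma+\dots+\alpha_i^\sigma\leq\mu_1^\sigma+\dots+\mu_i^\sigma\qquad\text{for all }i,\sigma .
\]
Summing over $\sigma$ gives equalities, so this forces $\alpha^\sigma=\mu^\sigma$. In that case the coinvariants are one-dimensional, by the same two results. All such words are conjugate under $S_c$, so they give the same subspace of $\pi$. This proves \eqref{A:one}. Part \eqref{A:type} follows from Corollary \ref{cor:K}.
\end{proof}

\section{Applications}\label{sec:App}
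In this section $\pi$ is irreducible, with newform $v^\circ$.

\subsection{Unitary representations}
If $\pi=\pi_1\times\pi_2$, then $\lam(\pi)=\lam(\pi_1)+\lam(\pi_2)$. Indeed, by Proposition \ref{prop:ind} and the Littlewood--Richardson rule, the largest type in $\Gamma(\pi)$ is the row-wise sum of $\mu(\pi_1)$ and $\mu(\pi_2)$.

Let $u(\delta,m)$ be the Langlands quotient of $\delta|\det|_F^{(m-1)/2}\times\dots\times\delta|\det|_F^{(1-m)/2}$. Its multisegment consists of $m$ consecutive translates of a segment of length $\kappa=\kappa(\delta)$. The Zelevinsky dual has $\kappa$ segments of length $m$, so $\lam(u(\delta,m))=(\kappa^m)$. By \cite{Vog86}, every unitarizable $\pi$ is a product of such representations.

\begin{cor}
If $\pi=u(\delta_1,m_1)\times\dots\times u(\delta_r,m_r)$, then $\lam(\pi)_j=\sum_{p:\,m_p\geq j}\kappa(\delta_p)$.
\end{cor}

\subsection{Godement--Jacquet integrals}
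Put $f_s(g)=\exp(-[F:\R]\boldsymbol\pi\tr(g\bar g^t))\,|\det g|_F^{s+(n-1)/2}$, where $\boldsymbol\pi=3.14\ldots$. For a suitable Haar measure and $\operatorname{Re}s\gg0$, the function $f_s$ acts on the $K$-fixed vector of $|\cdot|_F^{t_1}\times\dots\times|\cdot|_F^{t_n}$ by $\prod\zeta_F(s+t_i)$; see \cite{GJ}. We use this measure, and give $K$ volume one. For generic $\pi$, the last assertion of the next theorem is due to Humphries \cite{Hum}. Other test functions were constructed in \cite{Ish,Lin}.

\begin{thm}
Let $\beta$ be a matrix coefficient of $\pi$. Let $Q$ be a polynomial of degree at most $c(\pi)$ in the matrix entries and their conjugates. Then, for $\operatorname{Re}s\gg0$,
\[
\int_G\beta(g)Q(g)f_s(g)\,dg=L(s,\pi)\int_K\beta(k)Q(k)\,dk .
\]
In particular, $L(s,\pi)$ is a single Godement--Jacquet integral of a matrix coefficient of $v^\circ$.
\end{thm}
\begin{proof}
We may assume that $Q$ is a matrix coefficient of $V^m$ with $|m|\leq|c|$. Then $\beta Q$ is a matrix coefficient of $\pi\otimes V^m$. Let $p_K$ be the projection of this representation onto $\Gamma_m(\pi)$. Since $f_s$ is $K$-bi-invariant, both sides vanish unless $m=c$. For $m=c$ we must show that $T_s=\int_Gf_s(g)\,p_Kgp_K\,dg$ acts on $\Gamma(\pi)$ by $L(s,\pi)$. It commutes with $H_c$, so it is a scalar.

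This scalar is an eigenvalue of $T_s$ on $\Gamma_c(I)$, where $I=\delta_1\times\dots\times\delta_r$ is the standard module. The representation $I\otimes V^c$ has a filtration whose quotients are products of representations $\delta_p\otimes V^{m_p}$ with $\sum m_p=c$. Such a product has a $K$-fixed vector only if each $m_p$ is the lowest multi-degree $c_p$ of $\delta_p$, and then the vector is unique up to a scalar. It therefore suffices to check that the spherical subquotient of $\delta_p\otimes V^{c_p}$ has $L$-factor $L(s,\delta_p)$.

For characters this is clear. Let $\delta_p=D_\kappa\otimes|\det|^t$, with infinitesimal character $(a,a+\kappa-1)$, where $a=t-(\kappa-1)/2$. The Casimir element acts through the sum of the squares of the parameters, minus $1/2$. Its value on $\Gamma(\delta_p)$ exceeds its value on $\delta_p$ by
\[
\sum_i(2y_i+1)=(a+\kappa)^2-a^2 .
\]
The sum of the parameters increases by $\kappa$. So the spherical subquotient has parameters $(a+\kappa,a+\kappa-1)$, as required.

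For the last assertion take $\beta(g)=\langle\pi(g)v^\circ,\tilde v\rangle$ with $\beta(1)\neq0$. Then $\bar\beta|_K$ is the restriction of a polynomial of degree at most $c(\pi)$. Let $Q$ be a suitable multiple of this polynomial.
\end{proof}

\subsection{Oldforms}
Put $\lam[k]=\lam(\pi)+(2k,0,\dots,0)$ and $z_b=(\Omega^b)_{nn}$, so that $z_0=1$. The $z_b$ commute with $\g_{n-1}$. Hence they lie in the commutative algebra generated by the centers of $U(\g_n)$ and $U(\g_{n-1})$; see \cite{Kn}. The first part of the next theorem is analogous to Reeder's theorem \cite{Ree} on generic $p$-adic representations. For generic $\pi$, the dimension formula is due to Humphries \cite{Hum}.

\begin{thm}\label{thm:old}
Let $d$ be the depth of $\pi$.
\begin{enumerate}
\item $\pi^{\lam[k]}$ is spanned by the vectors $z_{b_1}\cdots z_{b_k}v^\circ$ with $b_i\geq0$.
\item $\dim\pi^{\lam[k]}\geq\binom{k+d-1}{d-1}$, with equality if $\pi$ is unitarizable or generic.
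\end{enumerate}
\end{thm}
\begin{proof}
(1) These vectors are coordinates of elements of $C_{b_1}\cdots C_{b_k}\Gamma(\pi)$, and they have level $\lam[k]$ by Lemma \ref{lem:level}. Conversely, by that lemma and Theorem \ref{thm:gen}, $\pi^{\lam[k]}$ is spanned by vectors
\[
(\Omega^{b_1})_{p_1q_1}\cdots(\Omega^{b_l})_{p_lq_l}\,\phi_w,\qquad l\leq k,\quad\phi\in\Gamma(\pi),
\]
where $w$ and the letters $p_i,q_i$ together have content at most $\lam[k]$. Suppose that $\phi_w\neq0$. By Lemma \ref{lem:letters} with $j=1$, the word $w$ uses up all the permitted letters smaller than $n$. Hence $p_i=q_i=n$, and $\phi_w$ is a multiple of $v^\circ$.

(2) For the inequality we show that $R(z_1,\dots,z_{d-1})v^\circ\neq0$ for every polynomial $R\neq0$. We may assume that $d\geq2$. Suppose that this vector is zero. Give $z_b$ weight $b$, and let $R_0$ be the part of $R$ of top weight. Then the function
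\[
X\mapsto R_0\big((X_\iota)_{nn},\dots,(X_\iota^{d-1})_{nn}\big)
\]
vanishes on the associated variety of $U(\g)v^\circ$. This variety is stable under the complexification of $K^0$, and its $K$-translates cover the associated variety of $\pi_K$. The latter meets the open orbit of the annihilator variety \cite[Theorem 8.4]{Vog91}. So the former contains a nilpotent $X\in\fk^\perp$ with $X_\iota^{d-1}\neq0$.

It follows that $R_0(\langle X_\iota u,u'\rangle,\dots,\langle X_\iota^{d-1}u,u'\rangle)=0$ on the quadric $\langle u,u'\rangle=1$, where $u'=u$ if $F=\R$. But the functions $\langle X_\iota^bu,u'\rangle$, $0\leq b<d$, have independent differentials wherever $X_\iota^{d-1}u\neq0$, and the quadric contains such points. This is a contradiction.

If $\pi$ is unitarizable, it embeds in a product $I$ of $d$ characters \cite[Corollary 4.2.5]{GS1}. The same holds if $\pi$ is generic, since then $d=n$. Now $I\otimes V_\iota$ has a filtration of length $d$ whose quotients have infinitesimal characters. On $I\otimes V_\iota$, the operator $2\Omega$ differs from the Casimir element of $\gl(V_\iota)$ by a constant. So $\Omega$ satisfies a monic equation of degree $d$ there. Every $z_b$ thus acts on $\pi$ as a linear combination of $z_0,\dots,z_{d-1}$, which gives equality.
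\end{proof}

\begin{cor}
Let $\pi'$ be an irreducible representation of $G_{n-1}$, and let $T:\pi\to\pi'$ be a non-zero continuous $G_{n-1}$-equivariant map. Put $\lam^-=(\lam(\pi)_2,\dots,\lam(\pi)_n)$. Then $|\lam(\pi')|_{>j}\geq|\lam^-|_{>j}$ for all $j$. Moreover, $Tv^\circ\neq0$ if and only if $\lam(\pi')=\lam^-$, and in that case $Tv^\circ$ is the newform of $\pi'$.
\end{cor}
\begin{proof}
The space $T(\pi_K)$ is dense and $\pi'$ is admissible, so $T(\pi_K)$ contains all $K_{n-1}$-finite vectors. The inequalities follow from Corollary \ref{cor:K}. The vector $Tv^\circ$ has level $\lam^-$. If it is non-zero, Theorem \ref{thm:main} gives the reverse inequalities.

Conversely, suppose that $\lam(\pi')=\lam^-$. Lift the newform of $\pi'$ to $v\in\pi_K$ by a $K_{n-1}$-equivariant section. By Lemma \ref{lem:level} for $K_{n-1}$, $v$ is a sum of coordinates $\phi_w$, where $\phi\in(\pi_K\otimes V^m)^{K_{n-1}}$ and $w$ has content at most $(0,\lam^-)$. The function $k\mapsto k^{-1}\phi$ is a $K$-finite function on the sphere $K_{n-1}\backslash K_n$. Hence it is a polynomial in the last row of $k$.

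Since $\pi(k^{-1})\phi_w=((1\otimes k)k^{-1}\phi)_w$, the vector $v$ has level $\lam[l]$ for large $l$. By Theorem \ref{thm:old}, $v=zv^\circ$ with $z$ a polynomial in the $z_b$. Both $\pi$ and $\pi'$ have infinitesimal characters, so $Tv$ is a multiple of $Tv^\circ$. Thus $Tv^\circ\neq0$.
\end{proof}

\section{Proofs of Theorem \ref{thm:gen} and Proposition \ref{prop:ind}}\label{sec:Hecke}

\subsection{Proof of Theorem \ref{thm:gen}}
The first step is the standard argument of Harish-Chandra and Lepowsky--McCollum \cite{LM}. Fix $0\neq\phi\in\Gamma_c(\pi)$ and put $W=\Hom(V^c,V^m)$. The coordinates of $\phi$ span a non-zero $K$-stable subspace, which generates $\pi_K$ over $U(\g)$. So the $K$-equivariant map
\[
U(\g)\otimes W\to\pi_K\otimes V^m,\qquad a\mapsto a\phi,
\]
is onto, and it remains onto on $K$-invariants. Let $U^r(\g)$ be the standard filtration, and let $\mathcal F^r\subset\Gamma_m(\pi)$ be the image of $(U^r(\g)\otimes W)^K$.

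For $Z\in\fk$ we have $(uZ\otimes A)\phi=-(u\otimes AZ)\phi$. The kernel of the symbol map $U^r(\g)\to\Sym^r(\g/\fk)$ is $U^{r-1}(\g)+U^{r-1}(\g)\fk$. After averaging over $K$, we see that for invariant $a$ the class of $a\phi$ in $\mathcal F^r/\mathcal F^{r-1}$ depends only on the symbol of $a$ in $(\Sym^r(\g/\fk)\otimes W)^K$.

Such a symbol is a $K$-equivariant polynomial map $\fk^\perp\to W$. Under the trace form,
\[
\fk^\perp=\{(X_\sigma):X_{\bar\sigma}=X_\sigma^t\},
\]
and the symbol of $\Omega^\sigma$ is $X_\sigma$. Apply the first fundamental theorem of invariant theory for $O(n,\C)$ or $GL(n,\C)$ \cite{GW}. It shows that the equivariant maps are spanned by products of traces $\tr X_\iota^b$ with perfect matchings of the source and target positions, each edge carrying a power of $X$. An edge joins two source positions, two target positions, or one of each. Each such map is therefore the symbol of an invariant operator of the form
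\[
z\cdot s\cdot C_{b_1}\cdots C_{b_k}\cdot\partial\cdot\prod_ix_i^{a_i}.
\]
Here $z$ is a product of central elements $\tr\Omega^b$, $s\in S_m$, and $\partial$ is a product of contractions, one for each edge that joins two source positions. By induction on $r$, the images of $\phi$ under these operators span $\Gamma_m(\pi)$.

The element $z$ acts by a scalar. The $x_i$ lie in the image of $H_c$. Every contraction kills $\Gamma_c(\pi)$, by the minimality of $|c|$. So only operators without contractions contribute, and for these $m=c+k\omega$. This proves (1) and (3). For $m=c$ it gives $\Gamma_c(\pi)=H_c\phi$, which proves (2). \qed

\subsection{Proof of Proposition \ref{prop:ind}}
This computation is similar to those in \cite{CT,CW}. Let $\pi_p$ be a representation of $G_{n_p}$, let $L=\prod G_{n_p}$, and let $\rho$ be the outer tensor product of the $\pi_p$. Regard $\phi\in\Gamma_m(I)$ as a function $G\to\rho\otimes V^m$. Evaluation at $1$ identifies $\Gamma_m(I)$ with $(\rho\otimes V^m)^{K\cap L}$.

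Decompose each $V_\sigma$ into $r$ blocks. Then $\Gamma_m(I)$ becomes a direct sum, over all assignments of positions to blocks, of spaces $\bigotimes_p\Gamma_{m_p}(\pi_p)$. It vanishes if $|m|<|c|$. For $m=c$, only assignments with $m_p=c_p$ contribute, and $S_c$ permutes them transitively. Let $Y$ be the summand for the assignment that is non-decreasing on the positions of each type. It suffices to show that the $y_i$ act on $Y$ as they act on $\bigotimes\Gamma(\pi_p)$. The resulting map from the induced module is then onto, and the dimensions agree.

Let $\xi=\phi(1)\in Y$, and let $i$ be a position of type $\sigma$ assigned to block $p$. Put $n_<=\sum_{q<p}n_q$ and $n_>=\sum_{q>p}n_q$. A subscript will indicate the position on which a matrix acts. We have
\[
(x_i\phi)(1)=\sum_{a,b}(E_{ba}^\sigma)_i\,(I(E_{ab}^\sigma)\phi)(1).
\]
Terms with $a$ in an earlier block than $b$ vanish. Terms with $a$ and $b$ in the same block give $x_i'\xi+\frac12(n_>-n_<)\xi$, where $x_i'$ is the corresponding operator for $\pi_p$.

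Write $a\succ b$ if $a$ lies in a later block than $b$. In this case $E^\sigma_{ab}-E^{\bar\sigma}_{ba}\in\fk$, and $E^{\bar\sigma}_{ba}$ lies in the nilradical. Since $\phi$ is $K$-invariant, these terms give
\[
-\sum_{a\succ b}\sum_j(E^\sigma_{ba})_i\,(E^\sigma_{ab}-E^{\bar\sigma}_{ba})_j\,\xi .
\]
The part with $j=i$ is $-n_>\xi$. For $j\neq i$, the term $E^\sigma_{ab}$ gives $-s_{ji}\xi$ if $j$ has type $\sigma$ and lies in an earlier block, and gives zero otherwise. The term $E^{\bar\sigma}_{ba}$ can contribute only if $j$ has type $\bar\sigma$ and lies in block $p$. It then factors through the contraction of positions $i$ and $j$, which kills $\Gamma(\pi_p)$. Altogether
\[
x_i\xi=x_i'\xi-\frac{n-n_p}2\,\xi-\sum_js_{ji}\xi,
\]
where $j$ runs over the positions of type $\sigma$ in earlier blocks. Substituting this in the definition of $y_i$ gives the operator $y_i$ for $\pi_p$. \qed

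\section{Proof of Theorem \ref{thm:der}}\label{sec:Der}

\subsection{Structure of the proof}
Part \eqref{D:up} follows from Frobenius reciprocity on spheres. For part \eqref{D:down}, the difficulty is that the intermediate derivatives may be reducible. A given $K$-type could lie in constituents that the next derivative kills. We therefore follow only those $K$-types that are detected by certain generalized eigenfunctionals, and show that this property passes from each step to the next.

\subsection{Lifting $K$-types}

\begin{lem}\label{lem:lift}
Let $\rho$ be a smooth Fr\'echet representation of $P_r$, $r\geq2$, with $\Phi(\rho)$ Hausdorff. If the $K_{r-2}$-type with diagram $\nu$ occurs in $\Phi(\rho)$, then the $K_{r-1}$-type with diagram $\nu$ occurs in $\rho$.
\end{lem}
\begin{proof}
By the Hahn--Banach theorem and averaging, there is a non-zero continuous $K_{r-2}$-equivariant map $p:\rho\to\tau_\nu$ that factors through $\Phi(\rho)$. Put $(Av)(k)=p(kv)$ for $k\in K_{r-1}$. Then $A$ is a continuous $K_{r-1}$-equivariant map to the space of continuous sections of the homogeneous bundle with fiber $\tau_\nu$ on the sphere $K_{r-2}\backslash K_{r-1}$.

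For $X\in\fu_r$ we have $A(Xv)(k)=\psi(\operatorname{Ad}(k)X)\,(Av)(k)$. The functions $\psi(\operatorname{Ad}(k)X)$ span the coordinates on the sphere and their conjugates. By the Stone--Weierstrass theorem, the closure of the image of $A$ is a module over the continuous functions. It maps onto every fiber, because $p$ is onto. A partition of unity shows that it is the whole space.

Thus every $K_{r-1}$-type of the space of sections occurs in $\rho$. By Frobenius reciprocity and (K2), $\nu$ is one of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:der}\eqref{D:up}]
By induction it suffices to treat $j=1$ and $n\geq1$, for a possibly reducible $\pi$. Apply Lemma \ref{lem:lift} $d-1$ times, which Theorem \ref{thm:known} allows. We find that the $K_{n-1}$-type $\nu$ occurs in $\pi$, and hence in the dense subspace $\pi_K$. So it occurs in some $K_n$-type $\eta$ of $\pi$, and $\eta^{[1]}\subset\nu$ by (K2).
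\end{proof}

\subsection{The key lemma}
The following is a variant of Kashiwara's lemma on modules supported at a point. Let $\fz_{r-1}$ be the center of $\g_{r-1}$. For $X\in\fu_r$ write $\tilde X=X-\psi(X)$.

\begin{lem}\label{lem:key}
Let $r\geq2$, and let $N$ be a right $U(\fp_r)$-module on which every $\tilde X$ is locally nilpotent. Let $N^0$ be the common kernel of the $\tilde X$. Then $N=N^0\,U(\fk_{r-1}+\fz_{r-1})$.
\end{lem}
\begin{proof}
Let $N^k$ be the subspace killed by all products of $k+1$ elements $\tilde X$. These subspaces exhaust $N$, since $\fu_r$ is commutative and finite-dimensional. Send $\ell\in N^k$ to the symmetric form $(X_1,\dots,X_k)\mapsto\ell\tilde X_1\cdots\tilde X_k$. This gives an embedding
\[
N^k/N^{k-1}\hookrightarrow\Sym^k(\fu_r^*)\otimes N^0 .
\]
For $Y\in\g_{r-1}$ and $\ell\in N^k$, commuting $Y$ to the right gives
\[
\ell\,Y\tilde X_1\cdots\tilde X_{k+1}=\sum_i\psi([Y,X_i])\ \ell\prod_{l\neq i}\tilde X_l .
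\]
So $Y$ maps $N^k$ to $N^{k+1}$, and it acts on the forms as symmetric multiplication by $\psi([Y,\cdot])\in\fu_r^*$.

The group $\R_{>0}K_{r-1}$ is transitive on $F^{r-1}\setminus\{0\}$. Hence every element of $\fu_r^*$ equals $\psi([Y,\cdot])$ for some $Y\in\fk_{r-1}+\fz_{r-1}$. The elements $\ell Y_1\cdots Y_k$, with $\ell\in N^0$ and $Y_i\in\fk_{r-1}+\fz_{r-1}$, therefore span $N^k$ modulo $N^{k-1}$. The lemma follows by induction on $k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:der}\eqref{D:down}}
Let $\pi^{(i)}$ be a representation of $G_{n_i}$. If $n_j=0$, the empty diagram has the required property. We may thus assume that $n=n_0>n_1>\dots>n_j>0$.

Call an integer $r$ with $n_j<r\leq n$ \emph{active} if it is not of the form $n_i+1$. Put $\rho_n=\pi$. Let $\rho_{r-1}=\Phi(\rho_r)$ if $r$ is active, and $\rho_{r-1}=\rho_r|_{G_{r-1}}$ otherwise. Each $\rho_r$ is a representation of $P_r$, and $\rho_{n_i}=\pi^{(i)}$ is a representation of $G_{n_i}$.

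Let $N_r$ be the space of linear functionals $\ell$ on $\rho_r$ with the following property: for every active $q\leq r$ and every $X\in\fu_q$, we have $\ell\circ\tilde X^k=0$ for large $k$. These $X$ are ad-nilpotent. Hence $N_r$ is a right $U(\fp_r)$-module, and a right $U(\g_r)$-module if $r=n_i$.

If $r$ is active, then $N_{r-1}$ is the subspace $N_r^0$ of Lemma \ref{lem:key}. Otherwise $N_{r-1}=N_r$. The space $N_{n_j}$ is the full dual of $\pi^{(j)}$.

Say that a type of a compact group acting on $\rho_r$ is \emph{visible} if $N_r$ does not vanish on its isotypic component. We make four observations.

\begin{enumerate}[(a)]
\item \emph{Every $K_n$-type of $\pi$ is visible.} By Theorem \ref{thm:known}, $\pi^{(j)}$ has a non-zero continuous functional. Its pull-back lies in $N_n$ and does not vanish on the dense subspace $\pi_K$. Each $K_n$-type generates $\pi_K$ over $U(\g_n)$, and $N_n$ is $U(\g_n)$-stable.

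\item \emph{If $r=n_i$ with $i<j$, and the $K_r$-type $\eta$ is visible in $\rho_r$, then so is the $K_{r-1}$-type $\eta^{[1]}$.} Choose a copy $\tau$ of $\tau_\eta$ on which $N_r$ does not vanish. By (K2) it has a $K_{r-1}$-subrepresentation $\tau'$ of type $\eta^{[1]}$. The space $U(\fk_r)\tau'$ is stable under $K_r^0K_{r-1}$, which is $K_r$ because $r\geq2$. So it equals $\tau$. As $N_r$ is $U(\fk_r)$-stable, it does not vanish on $\tau'$.

\item \emph{If $r$ is active and the $K_{r-1}$-type $\eta$ is visible in $\rho_r$, then some $K_{r-2}$-type $\nu\subset\eta$ is visible in $\rho_{r-1}$.} The $\eta$-isotypic component is stable under $\fk_{r-1}+\fz_{r-1}$. By Lemma \ref{lem:key}, $N_{r-1}$ does not vanish on it. By (K2), all its $K_{r-2}$-types are contained in $\eta$.

\item \emph{If $r=n_i+1$, then a $K_{r-1}$-type that is visible in $\rho_r$ is visible in $\rho_{r-1}=\pi^{(i)}$.} This holds because $N_{r-1}=N_r$.
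\end{enumerate}

By (b), (c) and (d), if $\eta$ is a visible $K$-type of $\pi^{(i)}$ with $i<j$, then $\pi^{(i+1)}$ has a visible $K$-type contained in $\eta^{[1]}$. Start with (a) and apply this $j$ times. We obtain a $K$-type of $\pi^{(j)}$ contained in $\eta^{[j]}$. \qed

\end{document}
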